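\documentclass[twocolumn,aps,pra,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Past One Third: Quantum Leader Election with Any Byzantine Minority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work shows that quantum states shared in advance raise the
fault-tolerance threshold of asynchronous leader election. No classical
algorithm tolerates $f$ Byzantine nodes out of $n\le 3f$, whatever keys or
random strings the nodes receive beforehand. We give a quantum algorithm that
tolerates every $f<n/2$ against an adaptive, computationally unbounded
adversary, with exponentially small error. It preserves agreement under any
number of Byzantine nodes. After the setup it uses only single-qubit
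measurements and classical messages, and on a complete network it needs
constant time and $O(n^2)$ expected messages. Matching lower bounds show that
Byzantine leader election with a quantum setup is possible exactly when $n>2f$
and the network is $(f+1)$-connected, the conditions that crash failures
already impose. We also prove that GHZ states, EPR pairs and all other pure
stabilizer states leave the threshold at one third.
\end{abstract}

\maketitle

\section{Introduction}

A distributed system is useful only if it keeps working when some of its nodes
fail. How many failures it survives depends on what a failed node can do. In
an asynchronous network of $n$ nodes, randomized consensus tolerates $f$
crashes when $n>2f$. If the failed nodes are Byzantine, meaning that they
behave arbitrarily, it requires $n>3f$~\cite{BT}. The second bound persists
under partial synchrony and with digital signatures~\cite{DLS}. Its cause is
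equivocation: a Byzantine node can run two copies of itself and show one to
each side of a slow network.

Distributed quantum computing offers new resources for coordination.
Radhakrishnan, Zheng and Marin~\cite{RZM} let an initial leader hand out
Greenberger--Horne--Zeilinger (GHZ) states, which the nodes later measure to
pick a successor. They obtain $O(1)$ time without failures, and $O(n+f^2)$
messages with $f$ crashes under partial synchrony. Since their states are
measured in one fixed basis, a shared random string gives the same election.
Quantum algorithms for asynchronous Byzantine networks are also
known~\cite{BH,LSZ}, but they stop at $f<n/3$.

This work keeps the architecture of Ref.~\cite{RZM}, in which states are
prepared in advance and the election itself uses classical messages. It makes
two contributions.

The first is an election algorithm for fully asynchronous networks that
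tolerates any Byzantine minority (Theorem~\ref{thm:main}). Each node receives
quantum states that it cannot copy and that it must consume in order to speak.
This prevents equivocation without computational assumptions or tamper-proof
devices. To our knowledge, it is the first unconditionally secure algorithm to
pass the one-third bound over asynchronous point-to-point links.

The second is a set of lower bounds for quantum algorithms
(Theorem~\ref{thm:limits}). They show that our algorithm is optimal in the
number of failures, in the connectivity it needs, and in the probability of
electing a correct node. On complete networks with $n=O(f)$, its number of
messages is optimal up to a constant factor. They also show that no use of GHZ
states can pass one third.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:earlier} reviews
earlier algorithms and the ideas we borrow. Section~\ref{sec:framework} builds
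the quantum components. Section~\ref{sec:algo} presents and analyzes the
election. Section~\ref{sec:blueprint} proves the lower bounds and discusses
design constraints, and Section~\ref{sec:conclusion} concludes.

\section{Asynchronous Byzantine systems -- an overview}\label{sec:model}

\subsection{Modeling the system}

\subsubsection{Topology}
The network is an undirected graph $G=([n],E)$, where $[n]=\{1,\dots,n\}$ is
the set of node identifiers. A node knows which neighbor sent each message it
receives. The graph is \emph{$(f+1)$-connected} if it stays connected after
the deletion of any set of at most $f$ nodes. In that case $D$ denotes the
largest diameter of the remaining graph. A complete network has $D=1$.

\subsubsection{Failure model}
Before the election, the nodes receive the parts of a joint state called the
\emph{setup}. The execution is then controlled by an adversary with unlimited
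quantum computing power. It sees the endpoints of all messages and the
contents of classical ones. At any time it may \emph{crash} a node, which
stops forever, or \emph{corrupt} it. On corruption it takes the node's entire
memory, classical and quantum, and acts in its place. It has no access to the
memory of uncorrupted nodes.

A node is \emph{faulty} if it is ever crashed or corrupted, and \emph{correct}
otherwise. Messages between correct nodes are eventually delivered. Any other
message may be lost, even if its sender failed only after sending it.

\subsubsection{Temporal model}
The adversary chooses when nodes start and when messages arrive. Every correct
node eventually starts and keeps taking steps, and each step is atomic. Nodes
have no clocks. To measure time, we let the last correct node start at time
$0$, and scale time so that a message sent between correct nodes at time
$\tau$ is processed by time $\max(\tau,0)+1$. An algorithm for this model also
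works under partial synchrony.

\subsection{Leader election}
Each node outputs the identifier of a leader. We require two safety properties
and one liveness property.

{\it (a) Agreement:} no two correct nodes output different leaders.

{\it (b) Participation:} when a correct node outputs $L$, node $L$ has already
started or been corrupted.

{\it (c) Termination:} every correct node outputs a leader.

Participation ensures that a node that crashed before the election cannot win
it. In particular, the setup cannot simply name the winner. An algorithm
\emph{tolerates $f$ faults with error $\eps$} if all three properties hold
with probability at least $1-\eps$ against every adversary that makes at most
$f$ nodes faulty. Message complexity counts the messages sent by correct
nodes.

\subsection{The FLP theorem and the one-third bound}
The theorem of Fischer, Lynch and Paterson (FLP) excludes deterministic
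asynchronous consensus with one crash~\cite{FLP}. Randomized algorithms escape
it, and ours does so in the same way. The one-third bound is more robust,
because it holds for randomized algorithms with a trusted classical setup and
a small constant error. Theorem~\ref{thm:limits}(b) includes a proof of this
for leader election.

\section{Leader election and consensus in earlier work}\label{sec:earlier}

\subsection{Classical algorithms}
The Bully algorithm~\cite{GM} elects a leader despite crashes, but relies on
timeouts. In asynchronous networks, Ben-Or~\cite{BenOr} tolerates $f<n/2$
crashes with local coins. Rabin~\cite{Rabin} obtains constant expected time
from coins that a trusted dealer secret-shares in advance, a technique we use.
With threshold cryptography, Abraham, Malkhi and Spiegelman~\cite{AMS} agree
on one node's proposal in constant expected time and $O(n^2)$ expected
messages, for $f<n/3$ Byzantine nodes. Classically, safety against more faults
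costs liveness: the tolerated fractions $\alpha$ for safety and $\beta$ for
liveness obey $\alpha+2\beta\le1$ (see Ref.~\cite{LR}).

\subsection{Algorithms with trusted hardware}
If each node contains an incorruptible device that prevents equivocation,
$2f+1$ nodes suffice~\cite{A2M}. Clement \emph{et al.}~\cite{CJKR} showed that
one needs both non-equivocation and the ability to pass an authenticated
statement on to others. Leinweber and Hartenstein~\cite{TEE} used such devices
to run the DAG-Rider algorithm~\cite{DAG} with $n>2f$. The classical part of
our election is adapted from these two algorithms and from the common-core
argument in Ref.~\cite{AW}. In our model, no part of a corrupted node remains
trustworthy.

\subsection{Quantum algorithms}
Without failures, quantum communication allows exact election in anonymous
networks~\cite{TKM} and reduces message complexity~\cite{DMP}. With failures,
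it speeds up consensus against an adversary that knows the full state of the
system~\cite{BH,HKO,LSZ}. In the asynchronous Byzantine case, Ben-Or and
Hassidim~\cite{BH} tolerate $f<n/4$, and Li, Sun and Zhu~\cite{LSZ} reach
$f<n/3$. These algorithms use no setup.

Other quantum protocols exceed one third for synchronous broadcast or its
detectable variant~\cite{FGM,Weng}. In synchronous networks, however, a
classical setup already achieves this with unconditional security~\cite{PW}.

\subsection{Unclonable signatures}
Ben-David and Sattath~\cite{BS} turned the subspace states of Aaronson and
Christiano~\cite{AC} into tokens that sign only once. Coladangelo \emph{et
al.}~\cite{CLLZ} gave a version with coset states. Public verification of
these tokens relies on oracles or computational assumptions, as do one-shot
signatures~\cite{AGKZ}. Using the latter to stop blockchain validators from
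voting twice has been advocated informally, notably by J.~Drake.

Roberts and Zhandry~\cite{RZ} verify quantum money by giving each user a
private random part of the hidden subspace and of its dual. Our tokens combine
this idea with coset-state signing. We prove from scratch the unconditional
guarantees that the election needs.

\section{A Framework for Quantum Networks without Equivocation}
\label{sec:framework}

\noindent{\bf Nodes:} Each node has a classical processor and a quantum memory
whose qubits it can measure in the $\sigma^z$ or $\sigma^x$ basis.

\noindent{\bf Channels:} A trusted \emph{source}, which plays the role of the
initial leader of Ref.~\cite{RZM}, delivers the setup privately and keeps no
record of it. All later communication is classical and need not be private.

\subsection{Tokens}
Let $\F$ be the field with $q=2^k$ elements, each stored in $k$ qubits. Let
$\chi(u)=(-1)^{\mathrm{Tr}\,u}$, where $\mathrm{Tr}$ is the trace to $\F_2$.
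For a subspace $A\subseteq\F^N$ and vectors $s,t\in\F^N$, define
\begin{equation}
\ket{A,s,t}=\frac{1}{\sqrt{|A|}}\sum_{u\in A}\chi(u\cdot t)\ket{s+u}.
\end{equation}
Up to a phase, this state depends on $s$ and $t$ only through the cosets
$V_0=s+A$ and $V_1=t+A^\perp$. For a bit $e$, we call the pair $(e,x)$
\emph{valid} if $x\in V_e$.

Measuring every qubit in the $\sigma^z$ basis gives an element of $V_0$. The
$\sigma^x$ product basis consists of the vectors
$q^{-N/2}\sum_x\chi(x\cdot y)\ket{x}$ for $y\in\F^N$. The amplitude of outcome
$y$ is proportional to $\sum_{u\in A}\chi(u\cdot(t+y))$, which vanishes unless
$y\in V_1$. The holder can therefore \emph{sign} the bit $0$ or $1$ by
choosing the basis.

A \emph{token} is such a state with $N=2n+2$, where $A$ is a uniform subspace
of dimension $n+1$ and $s,t$ are uniform. The source also draws a uniform
linearly independent tuple $a_1,\dots,a_n\in A^\perp$ and, independently, a
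uniform linearly independent tuple $b_1,\dots,b_n\in A$. Node $j$ receives the
classical \emph{key}
\begin{equation}
(a_j,\ a_j\cdot s,\ b_j,\ b_j\cdot t).
\end{equation}
The pair $(0,x)$ passes the \emph{test} of node $j$ if
$a_j\cdot x=a_j\cdot s$, and $(1,x)$ passes if $b_j\cdot x=b_j\cdot t$. A
valid pair passes every node's test.

We first show that nobody can sign both bits, even with all $n$ keys. A
\emph{query} submits a classical pair and learns whether it is valid. Queries
may be adaptive. The proof reduces to dimension two.

\begin{lemma}\label{lem:plane}
Let $A$ be a uniform one-dimensional subspace of $\F^2$, and let $s,t\in\F^2$
be uniform. A player receives $\ket{A,s,t}$ and makes at most $Q$ queries. The
probability that two distinct queries are valid is at most $3Q^2/(2q)$.
\end{lemma}

\begin{proof}
Consider first a player who makes no queries and outputs two distinct pairs.
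For each of the $q+1$ lines $A$, the $q^2$ choices of $(V_0,V_1)$ give an
orthonormal basis. The state averaged over $s,t$ is thus independent of $A$.
Two distinct valid pairs with the same bit determine $A$ or $A^\perp$, and
hence $A$. The player outputs such pairs with probability at most $1/(q+1)$.

Let $\Pi_{x,y}$ be the POVM element for the output $(0,x),(1,y)$. Such an
output occurs and is valid with total probability
\[
\frac{1}{(q+1)q^2}\sum_{x,y}\mathrm{tr}(\Pi_{x,y}R_{x,y}),
\]
where $R_{x,y}=\sum_A\ket{A,x,y}\!\bra{A,x,y}$. For $A\ne A'$, the lines $x+A$
and $x+A'$ meet only at $x$, so the two states have an overlap of modulus
$1/q$. The Gram matrix of the $q+1$ states has absolute row sums $2$, which
gives $\|R_{x,y}\|\le2$. Since $\sum_{x,y}\mathrm{tr}\,\Pi_{x,y}\le q^2$, the
probability is at most $2/(q+1)$. Altogether, a player without queries
succeeds with probability at most $3/q$.

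Now allow queries, which we may assume distinct. For $i<m\le Q$, simulate the
player by answering ``valid'' to query $i$ and ``invalid'' to all other
queries before the $m$th, and output queries $i$ and $m$. For fixed $A,s,t$, a
sequence of $m$ queries in which exactly the $i$th and $m$th are valid has the
same probability in the simulation as in the true game. So the first two valid
queries occur at positions $i,m$ with probability at most $3/q$. Sum over the
$\binom Q2$ choices.
\end{proof}

\begin{lemma}\label{lem:token}
A player receives a token and all $n$ of its keys, and makes at most $Q$
queries. The probability that it makes valid queries for both bits is at most
$3Q^2/(2q)$.
\end{lemma}

\begin{proof}
Given a planar state $\ket{A',s',t'}$, we simulate this game. Let
$A''=\F^n\times\{0\}^n$, draw $s'',t''\in\F^{2n}$ uniformly, and append
$\ket{A'',s'',t''}$. The result is $\ket{A_0,s_0,t_0}$, where
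$A_0=A'\oplus A''$, $s_0=(s',s'')$ and $t_0=(t',t'')$. Let $b_j^0\in A_0$ and
$a_j^0\in A_0^\perp$ be the unit vectors at positions $2+j$ and $2+n+j$. We
know $a_j^0\cdot s_0$ and $b_j^0\cdot t_0$.

Draw a uniform invertible matrix $M$ and apply $\ket{x}\mapsto\ket{Mx}$. The
state becomes $\ket{MA_0,Ms_0,M^{-\top}t_0}$. Set $a_j=M^{-\top}a_j^0$ and
$b_j=Mb_j^0$. The two inner products are unchanged, so we know all the keys.

To check the distribution, take any admissible configuration
$(A,(a_j),(b_j))$. Complete the tuples to bases $a_0,\dots,a_n$ of $A^\perp$
and $b_0,\dots,b_n$ of $A$, and choose $g_0,\dots,g_n$ with
$a_i\cdot g_j=\delta_{ij}$. The vectors $b_j$ and $g_j$ form a basis of
$\F^N$. The matrix that maps it to the corresponding basis of another
configuration maps the first configuration to the second. Invertible matrices
therefore act transitively, and our configuration is uniform. The vectors
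$Ms_0$ and $M^{-\top}t_0$ are uniform and independent of it and of each other.

A query $(0,x)$ is valid exactly when $M^{-1}x\in(s'+A')\times(s''+A'')$. A
query $(1,y)$ is valid exactly when
$M^\top y\in(t'+A'^\perp)\times(t''+A''^\perp)$. Each can be answered with one
planar query, and Lemma~\ref{lem:plane} applies.
\end{proof}

\subsection{Statements}
Tokens are prepared independently and grouped into \emph{slots}, each owned by
one node. A \emph{statement} consists of a slot name, a \emph{content} with
one bit per token, and a signature for each bit. The owner \emph{issues} a
statement by measuring the tokens of the slot. For some slots the source does
the signing, and the owner stores the statement unread until it issues it.

A node tests only the first statement that each neighbor sends for each slot,
and \emph{accepts} it if all its signatures pass. Keys are used for nothing
else. For each slot, the node \emph{holds} the first statement that it issues
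or accepts.

In the \emph{ideal execution} of an algorithm, uncorrupted nodes test true
validity instead of using their keys. A statement held by one of them then
passes the tests of all the others, however often it is forwarded. We call an
ideal execution \emph{sound} if it has the following two properties.

{\it Uniqueness:} all statements ever held by uncorrupted nodes for a slot
have the same content. If the source signed the slot, this is the content it
chose.

{\it Origin:} no uncorrupted node accepts a statement before the owner of the
slot has issued one for that slot or been corrupted.

\begin{lemma}\label{lem:ideal}
Suppose there are $K$ tokens. For any adversary and any number of faults, the
real and ideal executions can be coupled so that they are identical and sound,
except with probability at most $\delta=5n^4K/q$.
\end{lemma}

\begin{proof}
Give both executions the same setup. They apply the same operations, and can
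be given the same measurement outcomes, until an invalid pair passes a key
test. Fix a token. Uncorrupted nodes test it at most $n(n-1)$ times. We bound
the probability of three events in the ideal execution.

\emph{An invalid pair tested by an uncorrupted node $j$ would pass its key
test.} The ideal execution does not use the key of $j$ before $j$ is
corrupted. Condition on $A,s,t$ and the other keys. The tested pair is then
independent of $a_j$, which is uniform over $q^{n+1}-q^{n-1}$ vectors of
$A^\perp$. If $x\notin V_0$, exactly $q^n$ vectors $a\in A^\perp$ satisfy
$a\cdot(x-s)=0$. So $(0,x)$ passes with probability at most
$q/(q^2-1)\le2/q$. The bit $1$ is symmetric. The total is at most $2n^2/q$.

\emph{A valid pair is tested while the owner is uncorrupted and has not issued
the slot.} Given $A$ and all the keys, each of $V_0,V_1$ is uniform among $q$
disjoint cosets. During the period in question, the execution depends on these
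cosets only through the test results. Answer all these tests ``invalid''. This
changes nothing up to the first valid pair, and makes the tested pairs
independent of the cosets. The total is at most $n^2/q$.

\emph{Valid pairs for both bits occur among the tested pairs and the pair
signed by the source or by the uncorrupted owner.} A player in
Lemma~\ref{lem:token} can simulate the whole ideal execution, adversary
included, and submit all these pairs with $Q=n^2$ queries. The probability is
at most $3n^4/(2q)$.

If none of these events occurs for any token, the executions are identical and
sound. A union bound finishes the proof.
\end{proof}

\section{Byzantine Quantum Leader Election Algorithm}\label{sec:algo}

Fix integers $f\ge1$, $n>2f$ and $\kappa\ge1$. Put $\eps=2^{-\kappa}$ and
$W=\kappa+1$. The nodes use their statements to build a layered graph. Hidden
coins select a vertex of this graph, that vertex determines $n-f$ candidates,
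and a last coin picks the leader among them.

Node $i$ owns one \emph{vertex} $(i,r)$ in each \emph{layer} $r=0,\dots,5W$.
Each vertex is a slot of $n$ tokens. In layer $0$, the content is an arbitrary
proposal. In layer $r\ge1$, it encodes a set $P\subseteq[n]$ of size $n-f$,
and the vertices $(j,r-1)$ with $j\in P$ are the \emph{parents}. A node
\emph{knows} a vertex if it holds a well-formed statement for it and knows all
its parents. A vertex \emph{descends} from itself and from every vertex that
one of its parents descends from.

For $1\le w\le W$, layers $5w-4$ to $5w$ form \emph{wave} $w$. This wave has a
coin $c_w\in[n]$, which selects its \emph{anchor} $v_w=(c_w,5w-4)$. A known
anchor has a value $S(v_w)\subseteq[n]$, defined as follows. If $v_w$ descends
from an earlier anchor, then $S(v_w)=S(v_u)$ for the largest such $u<w$.
Otherwise, take the layer-$1$ vertex of smallest identifier that $v_w$
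descends from, and let $S(v_w)$ be its content.

\begin{enumerate}
\item \emph{Quantum Preparation.}
 \begin{enumerate}
 \item The source gives each node the tokens of its vertices.
 \item It draws independent uniform coins $c_1,\dots,c_W\in[n]$ and
 $c_0\in[n-f]$. Identify $[n]$ with nonzero elements of $\F$. For each coin,
 the source draws a uniform polynomial $p_w$ of degree at most $f$ with
 $p_w(0)=c_w$~\cite{Shamir}. It signs the \emph{share} $p_w(i)$ in a slot of
 $k$ tokens owned by node $i$, and gives that statement to $i$.
 \item It gives each node its key for every token.
 \end{enumerate}
 A node \emph{knows} a coin once it holds $f+1$ of its shares and interpolates
 them.

\item \emph{Quantum Election.} On starting, node $i$ issues $(i,0)$. In every
step it then applies the rules below until none applies. It always takes the
first applicable rule, with the smallest index, and uses each rule at most
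once per index.
 \begin{enumerate}
 \item \emph{Reveal.} If it knows $n-f$ vertices of layer $5w$, where $w\ge1$,
 it issues its share of $c_w$.
 \item \emph{Decide.} If it is undecided, knows $c_1,\dots,c_w$, and knows
 $n-f$ vertices of layer $5w-1$ that descend from $v_w$, it decides the set
 $S(v_w)$ and issues its share of $c_0$.
 \item \emph{Advance.} Let $1\le r\le5W$. If it is undecided, knows $n-f$
 vertices of layer $r-1$, and knows $c_w$ whenever $0<5w<r$, it issues $(i,r)$
 with $n-f$ of those vertices as parents.
 \item \emph{Elect.} If it has decided $S$ and knows $c_0$, it outputs the
 $c_0$th smallest member of $S$.
 \end{enumerate}

\item \emph{Forwarding.} On a general network, a node sends each statement to
all its neighbors when it first holds it. On a complete network, it sends only
when it issues a statement. It then sends every other node one message with
all the statements that it holds and has not yet sent.
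\end{enumerate}

There are $K=n[(5W+1)n+(W+1)k]$ tokens. We take the least $k$ for which
$\delta\le\eps/2$ in Lemma~\ref{lem:ideal}. Then $k=O(\kappa+\log n)$ and
$q>n$.

\begin{theorem}\label{thm:main}
The algorithm uses $O(n^2\kappa(\kappa+\log n))$ qubits per node, and
classical keys and messages of size polynomial in $n$ and $\kappa$.
\begin{enumerate}
\item[(i)] For any number of faults, agreement and participation hold with
probability at least $1-\eps$.
\end{enumerate}
If $G$ is $(f+1)$-connected and at most $f$ nodes are faulty, the following
also hold.
\begin{enumerate}
\item[(ii)] For each $1\le w\le W$, with probability at least
$1-2^{-w}-\eps/2$, both safety properties hold and all correct nodes output by
time $(6w+3)D$. In particular, the algorithm tolerates $f$ faults with error
$\eps$.
\item[(iii)] Correct nodes send at most $18n^2$ messages in expectation on a
complete network, and $O(\kappa n|E|)$ messages on any network.
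\item[(iv)] For any fixed set $B$ of at most $f$ nodes, the probability that a
correct node outputs a member of $B$ is at most $f/(n-f)+\eps$.
\end{enumerate}
\end{theorem}

We analyze the ideal execution. When it is sound, all uncorrupted nodes that
know a vertex assign it the same parents, and they compute the true coins. We
often use that two sets of $n-f$ vertices in one layer intersect.

\begin{lemma}\label{lem:safe}
In a sound execution with any number of faults, all uncorrupted nodes that
decide choose the same set, and agreement and participation hold.
\end{lemma}

\begin{proof}
Let $w$ be the smallest wave with which an uncorrupted node decides. Then
$n-f$ vertices of layer $5w-1$ descend from $v_w$. Every vertex of layer $5w$
known to any uncorrupted node has one of them as a parent. Hence every known
vertex of layer $5w$ or higher descends from $v_w$.

Let $v_m$ be a known anchor with $m>w$. It descends from $v_w$, so
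$S(v_m)=S(v_u)$ for a known anchor $v_u$ with $w\le u<m$. By induction on $m$,
$S(v_m)=S(v_w)$. All decisions are thus equal, and so are all outputs. A node
that decides $S$ knows $(j,0)$ for each $j\in S$. By Origin, each such $j$ has
started or been corrupted.
\end{proof}

From now on at most $f$ nodes are faulty. For $0\le w\le W$, let $T_w$ be the
instant just before an uncorrupted node first issues a share of $c_w$, if this
ever happens.

\begin{lemma}\label{lem:coin}
In the ideal execution, conditioned on $T_w$ occurring, on the classical
history up to $T_w$ and on the other coins, $c_w$ is uniform.
\end{lemma}

\begin{proof}
The cosets and keys of all tokens are independent of $p_w$. Up to $T_w$, the
execution therefore depends on $p_w$ only through the shares of corrupted
nodes. These are at most $f$ evaluations at distinct nonzero points. For every
value of $p_w(0)$, each evaluation is uniform given the previous ones, even
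when the points are chosen adaptively.
\end{proof}

Call wave $w$ \emph{decisive} if every uncorrupted node that knows
$c_1,\dots,c_w$ and $n-f$ vertices of layer $5w$ has either decided or can
apply Decide.

\begin{lemma}\label{lem:wave}
The probability that the ideal execution is sound and none of the waves
$1,\dots,w$ is decisive is at most $2^{-w}$.
\end{lemma}

\begin{proof}
Fix a wave $u$ for which $T_u$ occurs. Let $H$ be the set of vertices known at
$T_u$ to the node about to issue its share. The set $H$ is closed under taking
parents and contains at least $n-f$ vertices of layer $5u$.

Each of the at most $n$ vertices of $H$ in layer $5u-2$ omits exactly $f$
identifiers from its parent set. By averaging, some identifier $j$ is omitted
by at most $f$ of them. Take the least such $j$. A vertex of $H$ in layer
$5u-1$ has $n-f>f$ parents, so it descends from $(j,5u-3)$. Let $C_u$ be the
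content of $(j,5u-3)$, a set of $n-f$ identifiers. If $c_u\in C_u$, every
vertex of $H$ in layer $5u-1$ descends from $v_u$.

Say that wave $u$ \emph{misses} if $T_u$ occurs and $c_u\notin C_u$. The set
$C_u$ is fixed at $T_u$. So are $C_1,\dots,C_{u-1}$, because a node issues its
shares of $c_1,c_2,\dots$ in that order. By Lemma~\ref{lem:coin}, given that
all earlier waves miss, wave $u$ misses with probability at most $f/n<1/2$.
All of the first $w$ waves miss with probability at most $2^{-w}$.

It remains to show that, in a sound execution, a wave $u$ that does not miss
is decisive. Suppose an uncorrupted node knows $c_1,\dots,c_u$ and $n-f$
vertices of layer $5u$. By Reveal, $T_u$ occurs, so $c_u\in C_u$. One of these
$n-f$ vertices lies in $H$. The node knows its $n-f$ parents, which all
descend from $v_u$. This is the condition of Decide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
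A node stores $(5W+1)n$ tokens of $(2n+2)k$ qubits each. A key or a signature
has $O(nk)$ bits, and a message contains at most $K$ signatures. This gives
the resource bounds. Part (i) follows from Lemmas~\ref{lem:ideal}
and~\ref{lem:safe}.

\emph{Time.} Consider a sound execution. Both forwarding rules have the
following property. If a correct node issues a statement by time $\tau\ge0$,
then by time $\tau+D$ every correct node holds that content and all the
contents that the issuer held when issuing it. On a general network this is
because the correct nodes induce a connected graph of diameter at most $D$.

Suppose that one of the first $w$ waves is decisive, but that no correct node
decides by time $(6w+1)D$. All correct nodes issue layer $0$ by time $0$. If
they have all issued layer $r$ by time $\tau$, they all know $n-f$ vertices of
that layer by $\tau+D$. They then advance at once, unless $r=5u$ with $u\ge1$.
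In that case they reveal their shares, and since $n-f\ge f+1$ they all know
$c_u$ by $\tau+2D$. They therefore issue layer $5w$ by time $(6w-1)D$. By time
$(6w+1)D$, they know $c_1,\dots,c_w$ and $n-f$ vertices of every layer up to
$5w$. The decisive wave makes them decide, a contradiction.

So some correct node decides by time $(6w+1)D$, and it issues a statement when
it does. Within a further time $D$, every correct node holds the vertices and
shares that it used, and has decided. After another $D$ they all know $c_0$.
Lemmas~\ref{lem:ideal}, \ref{lem:safe} and~\ref{lem:wave} now give (ii).

\emph{Messages.} Suppose the execution is sound and wave $w$ is decisive.
Decide takes priority over Advance, so no uncorrupted node issues a vertex
above layer $5w$. By Origin, at most $f$ vertices of each higher layer are
ever known, and no later wave coin is revealed. A correct node thus issues at
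most $6w+2$ statements.

Let $w^*$ be the first decisive wave, or $W$ if there is none, and put $w^*=0$
in unsound executions. Lemma~\ref{lem:wave} gives $\mathbb{E}\,w^*\le2$. In
every execution a correct node issues at most $6W+2$ statements. On a complete
network each costs $n-1$ messages, so the expected total is at most
$[14+\delta(6W+2)]n^2\le18n^2$. On a general network, correct nodes send each
of the $O(\kappa n)$ slots at most once along each edge in each direction.
This proves (iii).

\emph{Fairness.} The first decided set $S$ is fixed at $T_0$. By
Lemma~\ref{lem:coin}, its $c_0$th member lies in $B$ with probability at most
$f/(n-f)$. Lemmas~\ref{lem:ideal} and~\ref{lem:safe} give (iv).
\end{proof}

\section{Blueprint for Byzantine-Tolerant Quantum Algorithms}
\label{sec:blueprint}

Our construction suggests a design principle: use quantum states to make each
statement unique and transferable, and leave timing to a classical algorithm.
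This section determines how far any quantum design can go, and then lists the
costs of ours.

\subsection{Limits of Quantum Setups}
The following bounds allow arbitrary local quantum operations and quantum
messages. Except in part (b), they allow any setup. The proofs adapt the
classical partition argument~\cite{BT,DLS}, the hexagon of Fischer, Lynch and
Merritt~\cite{FLM}, and the Dolev--Reischuk argument~\cite{DR,ACD}.

\begin{theorem}\label{thm:limits}
Let a leader election algorithm on $n\ge2$ nodes tolerate $f\ge1$ faults with
error $\eps$.
\begin{enumerate}
\item[(a)] If $n\le2f$ or $G$ is not $(f+1)$-connected, then $\eps\ge1/5$,
even if all faults are crashes.
\item[(b)] Let $3\le n\le3f$. Suppose that the setup is a tensor product of
arbitrarily correlated classical data, a pure stabilizer state of qubits, and
states each shared by at most two nodes. Then $\eps\ge2/15$.
\item[(c)] If $f\ge2$ and $\eps<1/10$, some adversary makes the correct nodes
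send more than $\lfloor f/2\rfloor^2/2$ messages in expectation.
\item[(d)] If $n>2f$, then for every $\eta>0$ some adversary corrupts a fixed
set $B$ of $f$ nodes and makes a correct node output a member of $B$ with
probability at least $(1-2\eps)f/(n-f)-\eta$.
\end{enumerate}
\end{theorem}

In the \emph{isolated run} of a set $X$, its nodes take steps in turn, and
receive all messages from $X$ and none from outside. By no-signaling, the
distribution of this run depends only on the reduced setup state on $X$.

A safety violation occurs after finitely many steps, and any finite schedule
extends to an admissible one. Safety therefore fails with probability at most
$\eps$ even under schedules that postpone some starts or deliveries forever.

\begin{lemma}\label{lem:iso}
In the isolated run of a nonempty set $X$, a leader outside $X$ is output with
probability at most $\eps$. If $X$ has at most $f$ outside neighbors, then
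with probability at least $1-2\eps$ all its nodes output one common member of
$X$.
\end{lemma}

\begin{proof}
For the first claim, postpone the start of all other nodes and apply
participation. For the second, crash the outside neighbors at the beginning.
Agreement and termination give a common output with probability at least
$1-\eps$. Combine this with the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(a) There are disjoint nonempty sets $X,Y$, each with at most $f$ outside
neighbors. Take two halves of the network, or two components left by a cut.
Perform both isolated runs at once, with no faults. They elect different
leaders with probability at least $1-4\eps$, so $1-4\eps\le\eps$.

(b) Partition the nodes into nonempty groups $X,Y,Z$ of size at most $f$.
Bravyi, Fattal and Gottesman~\cite{BFG} proved that every tripartite pure
stabilizer state is obtained, by local unitaries $U_X,U_Y,U_Z$, from a tensor
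product of three-party GHZ states, EPR pairs and single-qubit states. Up to
these unitaries, the setup thus consists of classical data, $g$ GHZ states,
and independent states $\rho_{XY},\rho_{YZ},\rho_{ZX}$. We absorb into the
last three any state held within a single group.

Arrange two copies of each group in a cycle
\[
X_1,\ Y_1,\ Z_1,\ X_2,\ Y_2,\ Z_2 .
\]
Draw the classical data once, and give each copy the data of its group. Draw
one uniform $z\in\{0,1\}^g$, and give each copy $\ket z$ in place of its GHZ
qubits. Let each two adjacent copies share the appropriate state $\rho$, and
apply the local unitaries. Now perform isolated runs of $X_1\cup Y_1$,
$Z_1\cup X_2$ and $Y_2\cup Z_2$.

Each run starts from the true reduced state of its two groups, because tracing
out one party of a GHZ state leaves a shared uniform bit. By
Lemma~\ref{lem:iso}, with probability at least $1-6\eps$ each run elects one
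of its own nodes. No identifier belongs to all three runs, so at least two of
the three pairs of leaders then differ. Some fixed pair of runs therefore
elects different leaders with probability at least $\frac23(1-6\eps)$. By
symmetry, let these runs be $X_1\cup Y_1$ and $Z_1\cup X_2$.

An adversary that corrupts $X$ reproduces these two runs in the real network.
It undoes $U_X$ and measures its GHZ qubits to obtain $z$. It gives $z$ and
its classical data to two simulated copies $X_1,X_2$. It gives its half of
$\rho_{XY}$ to $X_1$ and its half of $\rho_{ZX}$ to $X_2$. Each copy's missing
half comes from a freshly prepared state. The adversary applies $U_X$ to both
copies, connects $X_1$ to $Y$ and $X_2$ to $Z$, and postpones all messages
between $Y$ and $Z$. The joint state is exactly that of $X_1,Y_1,Z_1,X_2$ in
the cycle. Since $Y$ and $Z$ are correct, $\frac23(1-6\eps)\le\eps$, that is,
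$\eps\ge2/15$.

(c) By (a), $n>2f$. Let $B$ be a set of $h=\lfloor f/2\rfloor$ nodes. The
first adversary corrupts $B$ and lets its nodes follow the algorithm without
ever receiving a message. It schedules all nodes in turn and delivers all
other messages. Suppose the correct nodes send at most $h^2/2$ messages in
expectation. Then they send at most $h/2$ in expectation to some $p\in B$. The
event $\mathcal E$ that they send at most $h$ messages to $p$ has probability
at least $1/2$.

The second adversary acts in the same way but leaves $p$ correct. Whenever a
node sends a message to $p$, it corrupts that node, drops the message, and
lets the node continue the algorithm. If $\mathcal E$ fails, it stops
corrupting and delivers normally. It uses fewer than $2h\le f$ faults, and the
two executions coincide as long as $\mathcal E$ has not failed. By
termination, with probability at least $1/2-\eps$ the event $\mathcal E$
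occurs and $p$ outputs. The same then holds under the first adversary, where
$p$ performs its isolated run.

By Lemma~\ref{lem:iso}, an isolated $p$ elects itself with probability at
least $1/2-2\eps$, while the isolated run of all the other nodes elects one of
them with probability at least $1-2\eps$. Performing both at once gives
$1/2-4\eps\le\eps$, a contradiction.

(d) Let $X$ have $n-f$ nodes. Let $B\subset X$ consist of the $f$ nodes most
likely to be the common output of its isolated run. By Lemma~\ref{lem:iso},
one of them is elected with probability at least $(1-2\eps)f/(n-f)$. The
adversary corrupts $B$, lets it follow the algorithm, and isolates $X$ for a
sufficiently large finite number of steps.
\end{proof}

\subsection{Design Considerations and Practical Constraints}
\emph{The quantum resource.} Our setup contains no entanglement between nodes,
since it is a mixture of states that are products across nodes. It escapes
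Theorem~\ref{thm:limits}(b) because each token is correlated with classical
keys held elsewhere. Its owner cannot duplicate that correlation, whereas the
owner of a GHZ qubit can measure it and copy the result.

\emph{The source.} Some setup is necessary, as the empty setup falls under
Theorem~\ref{thm:limits}(b). That bound also grants classical algorithms the
same trusted source that we use. As in Ref.~\cite{RZM}, each election consumes
fresh states. An elected leader may be Byzantine, so it cannot be trusted to
prepare the next setup. The source can instead prepare independent setups for
several elections. We assume noiseless quantum memory.

\emph{From election to consensus.} The correct nodes also agree on the
layer-$0$ proposals of the $n-f$ members of $S$, and the proposal of a correct
member is the one it issued. The algorithm thus solves agreement on a common
subset, and consensus on the leader's proposal. It does not promise to decide
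a value merely because all correct nodes proposed it. No algorithm can promise
this when $3\le n\le3f$. Take three groups of at most $f$ nodes, let one be
silent, and let the others propose $0$ and $1$. These two must agree, since
the silent group may have crashed. But it may also be slow and share the
proposal of either group, with the other group corrupted.

\subsection{Analysis of Performance and Scalability}
Theorems~\ref{thm:main} and~\ref{thm:limits}(a) show that a quantum setup
allows Byzantine leader election with arbitrarily small error if and only if
$n>2f$ and $G$ is $(f+1)$-connected. The smallest instance of the quantum
advantage has three nodes, one of them Byzantine.

Compared with Ref.~\cite{RZM}, we replace crashes by adaptive Byzantine
faults, and partial synchrony by full asynchrony. On a complete network, the
running time is constant, with an exponentially decaying tail down to the
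error $\eps$. In the classically impossible range $2f<n\le3f$, our $O(n^2)$
messages match the $O(n+f^2)$ of Ref.~\cite{RZM}, and are optimal by
Theorem~\ref{thm:limits}(c). The chance of electing a member of a fixed
corrupted set is optimal by Theorem~\ref{thm:limits}(d).

The cost is a larger setup and longer messages. When $f$ is much smaller than
$n$, we also send more messages than the crash-tolerant algorithm does.

\section{Conclusion}\label{sec:conclusion}

Quantum states prepared in advance raise the Byzantine threshold of
asynchronous leader election from one third to one half, and make agreement
independent of the number of faults. The guarantees are unconditional, and the
election uses only classical messages. No quantum setup passes one half, and
GHZ states do not pass one third.

Three questions remain. The first is how far the number of qubits and the
message lengths can be reduced. The second is how to make the tokens tolerate
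noise without full error correction. The third is whether the nodes can renew
their tokens in the asynchronous network itself, so that one finite setup
supports an unlimited number of elections.

\end{document}
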